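\documentclass[12pt,onecolumn]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{A Short Proof of the Second-Order Expansion of Privacy Amplification
Under $f$-Divergence Criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berta, Cheng, and Tomamichel recently determined the limiting $f$-divergence
leakage of privacy amplification in the second-order regime. The limit is a
Gaussian mixture when the reference marginal of the side information is fixed,
and a function of one Gaussian tail when it is optimized. We give a short,
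self-contained proof of their full theorem. Subadditivity of $f(0)-f$ yields a
pair of one-shot bounds that hold for every reference law. The conditional tail
probability in these bounds has moments that are orthant probabilities of an
i.i.d.\ vector sum, so the ordinary central limit theorem completes the proof.
The argument needs no water filling, no Berry--Esseen estimate, and no separate
treatment of degenerate variances. It also extends to countable alphabets with
finite conditional varentropy.
\end{abstract}

\begin{center}\small\textbf{Use of Artificial Intelligence}\end{center}
\begin{quotation}\small
This paper was written by an AI system. Its proofs have not been formalized in
a proof assistant.
\end{quotation}

\section{Introduction}

\subsection{Motivation and problem setting}

In privacy amplification \cite{BBR88,ILL89,BBCM95}, a party holding $X$ wants a
key that looks uniform to an adversary holding a correlated variable $Y$. The
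party draws a public seed $S$ independently of $(X,Y)$ and computes
$Z=\varphi_S(X)$, which takes values in a set $\cZ$ of size $M$. We call
$(P_S,\{\varphi_s\})$ a \emph{seeded family}. It is \emph{two-universal}
\cite{CW79} if
\begin{equation}
 \Prb\{\varphi_S(x)=\varphi_S(x')\}\le \frac1M\qquad\text{whenever }x\ne x'.
\end{equation}
A uniformly random map $\cX\to\cZ$ is an example. Unless stated otherwise, all
alphabets are finite, including that of the seed. We assume $P_Y(y)>0$ for all
$y\in\cY$ and take logarithms to base two.

Following \cite{BCT26}, call $f:[0,\infty)\to\mathbb R$ \emph{admissible} if it
is continuous and convex, $f(1)=0$, and $f(t)/t\to0$ as $t\to\infty$. Its
$f$-divergence \cite{Csi67} is
\begin{equation}
 D_f(P\|R):=\sum_{\omega:R(\omega)>0}R(\omega)\,
 f\!\left(\frac{P(\omega)}{R(\omega)}\right).
 \label{eq:Df}
\end{equation}
Here $R$ is always a probability law, but we also use the formula when $P$ has
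total mass less than one. With $U_Z$ the uniform law on $\cZ$ and
$P_{YS}=P_Y\times P_S$, the leakage is measured by one of
\begin{equation}
 D_f^\uparrow(P_{ZYS}):=D_f(P_{ZYS}\|U_Z\times P_{YS}),\qquad
 D_f^\downarrow(P_{ZYS}):=\inf_{R}D_f(P_{ZYS}\|U_Z\times R),
 \label{eq:criteria}
\end{equation}
where the reference $R$ ranges over all joint laws of $(Y,S)$. Total variation
corresponds to $f(t)=(1-t)_+$. The R\'enyi divergence of order
$\alpha\in(0,1)$ is an increasing function of the divergence generated by
$f(t)=1-t^\alpha$.

Write $\imath(x|y):=-\log P_{X|Y}(x|y)$ for the conditional surprisal, and set
\begin{equation}
 H:=\E[\imath(X|Y)],\qquad V:=\Var[\imath(X|Y)],\qquad
 V_1:=\Var\bigl[\E[\imath(X|Y)\mid Y]\bigr].
\end{equation}
By the law of total variance, $V_2:=V-V_1$ is nonnegative. The second-order
problem asks for the least leakage when $n$ independent copies of the source
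are hashed to $M_n$ values, where
\begin{equation}
 \log M_n=nH+\sqrt n\,L+o(\sqrt n),\qquad L\in\mathbb R.
 \label{eq:rate}
\end{equation}

\subsection{Main findings and discussion}

Berta, Cheng, and Tomamichel \cite{BCT26} solved this problem for both criteria
and every admissible $f$. Their result is Theorem~\ref{thm:main} below. Its
proof in \cite{BCT26}, the only earlier one we know, uses ten lemmas and two
propositions. The converse is reduced to a convex program with capped
coordinates, which is solved by water filling. The solution is then evaluated
uniformly over typical side information and over a scale parameter, using
Berry--Esseen anti-concentration. The optimized criterion requires a further
aggregation argument, and the case $V_2=0$ is treated separately for each
criterion.

We prove the same theorem from two short lemmas, each based on one observation.

The first is that $g:=f(0)-f$ is concave, nondecreasing, and subadditive. Split
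the source symbols into light and heavy ones according to their conditional
probability, and let $q(y)$ be the total conditional mass of the light symbols.
Subadditivity separates the contributions of the two kinds of symbols, even
when they share a hash value, and Jensen's inequality bounds each contribution.
As a result, the leakage relative to \emph{any} reference $R$ is compared
directly with $D_f(qP_{YS}\|R)$ (Lemma~\ref{lem:oneshot}). This quantity equals
$\E f(q(Y))$ at $R=P_{YS}$, and its minimum over $R$ is $f(\E q(Y))$. The two
criteria are therefore handled together.

The second is that $\E[q(Y)^k]$ is the probability that $k$ copies of $X$,
drawn independently given the same $Y$, are all light. For a memoryless source
this event concerns a sum of i.i.d.\ vectors in $\mathbb R^k$. The ordinary
central limit theorem thus gives every limiting moment of $q$, and hence its
limiting law (Lemma~\ref{lem:clt}).

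Besides Jensen's inequality and elementary facts about convergence in
distribution, we use only the i.i.d.\ central limit theorem and the Weierstrass
approximation theorem. No result of \cite{BCT26} is assumed.

\subsection{Related work}

Separating light from heavy symbols, and noting that the heavy ones reach few
outputs, is the standard information-spectrum approach to randomness extraction
\cite{VV95,Han03,Hay08,WH13}. For total variation, Lemma~\ref{lem:oneshot}
reduces to bounds of this familiar type. Nomura \cite{Nom20} treated
$f$-divergences without side information; see also \cite{NY24}. With side
information, Hayashi and Tan \cite{HT17} obtained nonmatching second-order
bounds for R\'enyi orders below one, and subadditivity of power functions is a
common tool in such R\'enyi estimates. Recent one-shot bounds against quantum
side information \cite{RT26,RC26} concern the trace distance.

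Several of our ingredients are shared with \cite{BCT26}. The direct part there
also hashes the light symbols, applies the second-moment computation of the
leftover hash lemma \cite{ILL89,BBCM95}, and tilts the reference by $q$. The
expression $D_f(qP_{YS}\|R)$ and its minimization by Jensen's inequality appear
in \cite[Sec.~V and App.~A]{BCT26} as the asymptotic form of the water-filling
cost. What we add is that this expression bounds the leakage on both sides at
finite blocklength, with errors that do not depend on $R$.

Proving a conditional limit theorem through conditionally independent copies is
an idea of Hoeffding \cite{Hoe52}; see \cite[Sec.~4.1]{DZ13} for a modern
account. Two copies suffice when the limit is deterministic. Our limit is
random, so we use all moments, as in the classical proof of de Finetti's
theorem \cite[Ch.~VII]{Fel71}.

\section{Formal Statement of Main Results}

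Here we define the limiting profile and state the theorem.

For $\star\in\{\uparrow,\downarrow\}$, let $d_f^\star(M;P_{XY})$ be the infimum
of $D_f^\star(P_{ZYS})$ over all seeded families with $M$ outputs. Let $G,G'$
be independent standard normal variables, with distribution function $\Phi$.
For $r\in[0,1]$ and $\xi\in\mathbb R$, define
\begin{equation}
 Q_r(\xi):=\Prb\bigl\{\sqrt r\,G+\sqrt{1-r}\,G'\ge-\xi\bigm|G\bigr\},
 \qquad F_{f,r}(\xi):=\E f(Q_r(\xi)).
 \label{eq:profile}
\end{equation}
Then $\E Q_r(\xi)=\Phi(\xi)$. For $r<1$ we have
$Q_r(\xi)=\Phi\bigl((\xi+\sqrt r\,G)/\sqrt{1-r}\bigr)$, while
$Q_1(\xi)=\ind\{G\ge-\xi\}$. In particular, $F_{f,0}(\xi)=f(\Phi(\xi))$ and
$F_{f,1}(\xi)=f(0)\Phi(-\xi)$. So \eqref{eq:profile} is the Gaussian
$f$-profile of \cite{BCT26}, including both endpoints.

\begin{theorem}[{Berta, Cheng, and Tomamichel \cite[Theorem~1]{BCT26}}]
\label{thm:main}
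Let $f$ be admissible, and let $P_{XY}$ be a finitely supported law with $V>0$.
If the positive integers $M_n$ satisfy \eqref{eq:rate}, then
\begin{align}
 \lim_{n\to\infty}d_f^\uparrow(M_n;P_{XY}^{\times n})
 &=F_{f,V_1/V}\!\left(-\frac{L}{\sqrt V}\right),\label{eq:main-up}\\
 \lim_{n\to\infty}d_f^\downarrow(M_n;P_{XY}^{\times n})
 &=f\!\left(\Phi\!\left(-\frac{L}{\sqrt V}\right)\right).\label{eq:main-down}
\end{align}
Every sequence of two-universal families attains both limits.
\end{theorem}

By the definition of $d_f^\star$, the converses cover arbitrary seeded families
and, in \eqref{eq:main-down}, arbitrary joint references on the side
information and the seed. The fixed-leakage, R\'enyi, and total-variation
corollaries in \cite[Sec.~II]{BCT26} depend on the theorem only through its
statement, so we do not repeat them.

\section{One-Shot Bounds}

In this section we bound the leakage of a single use of the source, relative to
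an arbitrary reference.

Put $g(t):=f(0)-f(t)$. This function is continuous and concave, with $g(0)=0$
and $g(t)/t\to0$. Its chord slopes decrease as the chord moves to the right,
and the slope from any fixed point to $t$ tends to zero as $t\to\infty$. Hence
all chord slopes are nonnegative, and $g$ is nondecreasing. The chord slope
$g(t)/t$ is nonincreasing, so for $u,v\ge0$ with $u+v>0$,
\begin{equation}
 g(u+v)=u\,\frac{g(u+v)}{u+v}+v\,\frac{g(u+v)}{u+v}\le g(u)+g(v).
 \label{eq:subadd}
\end{equation}
Thus $g$ is subadditive on $[0,\infty)$.

Fix $M$ and $\gamma>0$. Given $y$, call $x$ \emph{light} if
$P_{X|Y}(x|y)\le\gamma/M$, and \emph{heavy} otherwise. The light mass is
\begin{equation}
 q_\gamma(y):=\sum_{x\text{ light}}P_{X|Y}(x|y)
 =\Prb\{\imath(X|Y)\ge\log M-\log\gamma\mid Y=y\}.
 \label{eq:q}
\end{equation}
We write $q_\gamma P_{YS}$ for the measure
$(y,s)\mapsto q_\gamma(y)P_{YS}(y,s)$.

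\begin{lemma}
\label{lem:oneshot}
Let $R$ be any law of $(Y,S)$. For every seeded family,
\begin{equation}
 D_f(P_{ZYS}\|U_Z\times R)\ge D_f(q_\gamma P_{YS}\|R)-\frac{g(\gamma)}{\gamma},
 \label{eq:converse}
\end{equation}
and for every two-universal family,
\begin{equation}
 D_f(P_{ZYS}\|U_Z\times R)\le D_f(q_\gamma P_{YS}\|R)+g(\sqrt\gamma).
 \label{eq:direct}
\end{equation}
Moreover,
\begin{equation}
 D_f(q_\gamma P_{YS}\|P_{YS})=\E f(q_\gamma(Y)),\qquad
 \min_R D_f(q_\gamma P_{YS}\|R)=f(\E q_\gamma(Y)).
 \label{eq:values}
\end{equation}
\end{lemma}

\begin{proof}
Abbreviate $q=q_\gamma(y)$ and $p_x=P_{X|Y}(x|y)$. The light and heavy loads of
an output $z$ are
\begin{equation}
 A(z,y,s):=M\sum_{\substack{x\text{ light}\\ \varphi_s(x)=z}}p_x,\qquad
 B(z,y,s):=M\sum_{\substack{x\text{ heavy}\\ \varphi_s(x)=z}}p_x.
\end{equation}
For each $(y,s)$, their averages over uniform $z$ are $q$ and $1-q$. Let $\E_R$
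and $\E_P$ denote expectation over $(z,y,s)$ under $U_Z\times R$ and
$U_Z\times P_{YS}$, respectively, and put $w:=P_{YS}/R$ on the support of $R$.
Then $\E_R[wh]\le\E_P[h]$ for every function $h\ge0$, and \eqref{eq:Df} reads
\begin{equation}
 D_f(P_{ZYS}\|U_Z\times R)=f(0)-\E_R\,g(wA+wB),\qquad
 D_f(q_\gamma P_{YS}\|R)=f(0)-\E_R\,g(wq).
 \label{eq:rewrite}
\end{equation}

\emph{Converse.}
Subadditivity, followed by Jensen's inequality in $z$, gives
\begin{equation}
 \E_R\,g(wA+wB)\le\E_R\,g(wA)+\E_R\,g(wB)\le\E_R\,g(wq)+\E_R\,g(wB).
\end{equation}
For each $(y,s)$ there are at most $M/\gamma$ heavy symbols, and so at most
$M/\gamma$ outputs with $B>0$. The event $\{B>0\}$ therefore has probability
$\beta\le1/\gamma$ under $U_Z\times R$. Also $\E_R[wB]\le\E_P[B]\le1$. Jensen's
inequality conditioned on this event yields
\begin{equation}
 \E_R\,g(wB)\le\beta\,g(1/\beta)\le\frac{g(\gamma)}{\gamma},
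\end{equation}
because $g(t)/t$ is nonincreasing. (If $\beta=0$, the left side is zero.) With
\eqref{eq:rewrite}, this proves \eqref{eq:converse}.

\emph{Achievability.}
Fix $y$, and average over uniform $z$ and $s\sim P_S$. Then $A$ has mean $q$,
and by two-universality its second moment is
\begin{equation}
 M\sum_{x,x'\text{ light}}p_xp_{x'}\Prb\{\varphi_S(x)=\varphi_S(x')\}
 \le q^2+M\sum_{x\text{ light}}p_x^2\le q^2+\gamma.
 \label{eq:second-moment}
\end{equation}
Its variance is thus at most $\gamma$ for each $y$, whence
$\E_R[w|A-q|]\le\E_P|A-q|\le\sqrt\gamma$. Since $q\le A+B+|A-q|$, monotonicity,
subadditivity, and Jensen's inequality give
\begin{equation}
 \E_R\,g(wq)\le\E_R\,g(wA+wB)+\E_R\,g(w|A-q|)
 \le\E_R\,g(wA+wB)+g(\sqrt\gamma).
 \label{eq:direct-step}
\end{equation}
With \eqref{eq:rewrite}, this proves \eqref{eq:direct}.

\emph{Choice of reference.}
For $R=P_{YS}$ we have $w=1$, which is the first identity in
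\eqref{eq:values}. For the second, put $\bar q:=\E q_\gamma(Y)$. As $f$ is
convex and nonincreasing, every $R$ satisfies
$\E_R f(wq)\ge f(\E_R[wq])\ge f(\bar q)$. Equality holds when $wq=\bar q$ on
the support of $R$. This is the case for $R=q_\gamma P_{YS}/\bar q$ if
$\bar q>0$, and for every $R$ if $\bar q=0$.
\end{proof}

\section{Conditional Product Asymptotics}

We next find the limiting law of the light mass of a memoryless source.

\begin{lemma}
\label{lem:clt}
Let $(X_i,Y_i)$ be i.i.d.\ with law $P_{XY}$, where $0<V<\infty$, and put
$r=V_1/V$. Let $\xi_n\to\xi\in\mathbb R$, and define
\begin{equation}
 q_n:=\Prb\Bigl\{\sum_{i=1}^n\imath(X_i|Y_i)\ge nH-\sqrt{nV}\,\xi_n
 \Bigm|Y^n\Bigr\}.
\end{equation}
Then $\E\psi(q_n)\to\E\psi(Q_r(\xi))$ for every continuous
$\psi:[0,1]\to\mathbb R$.
\end{lemma}

\begin{proof}
Polynomials are uniformly dense in $C[0,1]$ by the Weierstrass theorem, so it
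suffices to take $\psi(t)=t^k$ with $k\ge1$. Independently for each $i$, draw
$Y_i\sim P_Y$ and then $k$ independent samples $X_{i1},\dots,X_{ik}$ from
$P_{X|Y}(\cdot|Y_i)$. Set
\begin{equation}
 T_{nj}:=\frac1{\sqrt{nV}}\sum_{i=1}^n\bigl(\imath(X_{ij}|Y_i)-H\bigr),
 \qquad 1\le j\le k.
\end{equation}
Given $Y^n$, the $k$ events $\{T_{nj}\ge-\xi_n\}$ are independent and each has
probability $q_n$. Therefore
\begin{equation}
 \E[q_n^k]=\Prb\Bigl\{\min_jT_{nj}+\xi_n\ge0\Bigr\}.
 \label{eq:moments}
\end{equation}

The vectors $(\imath(X_{ij}|Y_i))_{j\le k}$ are i.i.d.\ in $i$, and each
coordinate has mean $H$ and variance $V$. Two distinct coordinates are
independent given $Y_i$ and have the same conditional mean, so their covariance
is $V_1$. The central limit theorem \cite[Theorem~29.5]{Bil95} states that
$n^{-1/2}$ times a sum of $n$ centered, square-integrable i.i.d.\ vectors
converges in distribution to the centered Gaussian vector with the same,
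possibly singular, covariance matrix. Hence $(T_{nj})_{j\le k}$ converges in
distribution to $(N_j)_{j\le k}$, where
\begin{equation}
 N_j:=\sqrt r\,G+\sqrt{1-r}\,G_j
\end{equation}
and $G,G_1,\dots,G_k$ are independent standard normal variables. Each $N_j$ is
standard normal, so $\min_jN_j+\xi$ has no atom at zero. Thus
\eqref{eq:moments} converges to $\Prb\{\min_jN_j+\xi\ge0\}$. Conditioning on
$G$ shows that this probability equals $\E[Q_r(\xi)^k]$.
\end{proof}

\section{Proof of the Main Results}

It remains to insert Lemma~\ref{lem:clt} into Lemma~\ref{lem:oneshot}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the source $P_{XY}^{\times n}$ and $M=M_n$, let $q_n^+$ and $q_n^-$ denote
$q_\gamma(Y^n)$ with $\gamma=n$ and $\gamma=1/n$, respectively. Let $P^{(n)}$
be the joint law of key, side information, and seed under any two-universal
family. Apply Lemma~\ref{lem:oneshot}, first with the reference equal to the
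true marginal and then with the infimum over references. The values in
\eqref{eq:values} do not depend on the family, so
\begin{align}
 \E f(q_n^+)-\frac{g(n)}n&\le d_f^\uparrow(M_n;P_{XY}^{\times n})
 \le D_f^\uparrow(P^{(n)})\le\E f(q_n^-)+g(n^{-1/2}),
 \label{eq:chain-up}\\
 f(\E q_n^+)-\frac{g(n)}n&\le d_f^\downarrow(M_n;P_{XY}^{\times n})
 \le D_f^\downarrow(P^{(n)})\le f(\E q_n^-)+g(n^{-1/2}).
 \label{eq:chain-down}
\end{align}
Both $g(n)/n$ and $g(n^{-1/2})$ tend to zero. By \eqref{eq:q}, $q_n^\pm$ is the
variable of Lemma~\ref{lem:clt} with
\begin{equation}
 \xi_n=\frac{nH-\log M_n\pm\log n}{\sqrt{nV}}
 \longrightarrow\xi:=-\frac L{\sqrt V}.
\end{equation}
Taking $\psi=f$ gives $\E f(q_n^\pm)\to F_{f,V_1/V}(\xi)$. Taking $\psi(t)=t$
gives $\E q_n^\pm\to\Phi(\xi)$, and so $f(\E q_n^\pm)\to f(\Phi(\xi))$. In each
of \eqref{eq:chain-up} and \eqref{eq:chain-down}, the two outer terms therefore
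converge to the claimed limit, and so do the two inner terms.
\end{proof}

\section{Discussion}

The two error terms in Lemma~\ref{lem:oneshot} correspond to the two ends of
the domain of $f$. Continuity at zero makes $g(\sqrt\gamma)$ vanish as
$\gamma\to0$, and sublinear growth makes $g(\gamma)/\gamma$ vanish as
$\gamma\to\infty$. Memorylessness enters only through Lemma~\ref{lem:clt}. For
any sequence of finite sources such that $q_n^+$ and $q_n^-$ converge in
distribution to the same variable $Q$, the bounds \eqref{eq:chain-up} and
\eqref{eq:chain-down} give the limits $\E f(Q)$ and $f(\E Q)$.

An extension to countable alphabets, under additional hypotheses, is suggested
in \cite[Sec.~VII]{BCT26}. In fact \eqref{eq:main-up} and \eqref{eq:main-down}
hold for countable $\cX$ and $\cY$, still with finite seeds, whenever
$H<\infty$ and $0<V<\infty$. The series \eqref{eq:Df} converges absolutely
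because $|f(t)|=O(1+t)$, and the proofs of \eqref{eq:converse},
\eqref{eq:values}, and Lemma~\ref{lem:clt} are unchanged. For achievability,
choose a finite set $\cX_0$ with $P_X(\cX_0)\ge1-\varepsilon$, take a
two-universal family on $\cX_0$, and extend its maps arbitrarily to $\cX$. Let
$A_0\le A$ and $q_0\le q$ be the contributions of $\cX_0$ to $A$ and $q$. The
computation \eqref{eq:second-moment} gives $\E_P|A_0-q_0|\le\sqrt\gamma$, so
$\E_P|A_0-q|\le\sqrt\gamma+\varepsilon$. Using $q\le A+B+|A_0-q|$ in
\eqref{eq:direct-step} then proves \eqref{eq:direct} with error
$g(\sqrt\gamma+\varepsilon)$. Taking $\varepsilon=1/n$ for the block source
completes the argument.

The method of moments, as used here, gives no rate of convergence. A
third-order expansion would call for a quantitative version of
Lemma~\ref{lem:clt}, to be combined with the explicit errors of
Lemma~\ref{lem:oneshot}.

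\end{document}
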